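\documentclass[twocolumn,aps,prx]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rms}{\operatorname{rms}}

\begin{document}

\title{An Algorithm for Assembling Large-Scale Defect-Free Atom Arrays in the Fewest Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spatial light modulator moves all atoms of a tweezer array at once, so the number of frames needed to assemble a defect-free array is set by the longest move. The best current path planners are neural networks, which are benchmarked against the Hungarian algorithm and have no guarantee of optimality. Here we present a training-free planner whose longest move is the exact minimum on every instance, with a proven lower bound on the distance between moving atoms. For random loading, it runs in parallel time polylogarithmic in the atom number $N$, and its root-mean-square move is within any prescribed tolerance of the Hungarian value. We also determine the minimum itself. At loading probability $p$, with a fixed fractional surplus of atoms, it is asymptotic to $\sqrt{\ln N/[\pi\ln(1/(1-p))]}$ lattice spacings. The Hungarian assignment exceeds this value by a constant factor, which diverges as the surplus vanishes. With bent paths, the same limit is reached while all atoms stay $1/\sqrt2$ spacings apart. All results are analytical.
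\end{abstract}

\maketitle

Optical tweezer arrays now hold thousands of atomic qubits~\cite{manetsch,lin}, and proposals for useful fault-tolerant computation call for ten thousand or more~\cite{cain}. Tweezers are loaded at random, so each run starts by rearranging the atoms into a defect-free pattern~\cite{barredo,endres}. If this takes a time $t_{\rm a}$ and the vacuum lifetime is $\tau$, about $Nt_{\rm a}/\tau$ of the $N$ atoms are lost in the meantime. Larger arrays must therefore be assembled faster.

A spatial light modulator (SLM) transports all atoms together by displaying a sequence of holograms~\cite{lin,knottnerus}. Zhang \textit{et al.}~\cite{zhang} divided the computation into path planning and potential generation. At $N\approx10^4$, they reported about $5$~ms for the former and $0.5$~ms per frame for the latter. With this and related methods~\cite{huang,engel,hoare}, holograms can be computed about as fast as the SLM displays them. The remaining cost is the number of frames. An atom tolerates only a small displacement per frame, so this number is proportional to the longest move.

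Three questions about the planner remain open. First, how short can the longest move be? The usual reference is the Hungarian algorithm, which minimizes a different quantity. Second, does shortening the longest move bring atoms too close together? At present this is tested after a plan has been made. Third, can the true optimum be found in a time that barely grows with $N$? The evidence for fast planners consists of benchmarks on approximate solutions.

In this work, we address all three questions with proofs. We find the asymptotic value of the optimal longest move and show that the Hungarian assignment misses it. We bound the separation of atoms when the move length is capped. We then construct a planner that reaches the optimum exactly by solving small independent problems in four passes. It can feed any of the potential-generation methods above.

\textit{Path Planning Task.} Divide the square $Q=[0,L]^2$ into unit cells, and place an atom at each cell center independently with probability $p\in(0,1)$. Let $X$ be the set of atoms. The target set $Y$ consists of the $N=T^2$ cell centers of a coarser division of $Q$, with spacing $a=L/T>1$. The benchmark of Ref.~\cite{zhang} has $L=127$ and $T=101$. Asymptotic statements refer to $N\to\infty$ with $p$ fixed and $a^{-2}\to\rho\in(0,p)$. We write ``w.h.p.'' for ``with probability tending to one'' and set $\ell=\sqrt{\ln N}$.

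An assignment is an injective map $\sigma:Y\to X$. Unused atoms are released, and the others move synchronously along $(1-s)\sigma(y)+sy$, $0\le s\le1$. We ask for (i) a small longest move $R(\sigma)=\max_y|\sigma(y)-y|$; (ii) a large clearance $d(\sigma)$, the least distance between two atoms during the motion; and (iii) a small root-mean-square move $\rms(\sigma)$. Let $R_*=\min_\sigma R(\sigma)$. A Hungarian assignment $\sigma_{\rm H}$ is a minimizer of $\rms(\sigma)$.

The Hungarian algorithm takes $O(N^3)$ operations~\cite{lee,burkard}, and its block version~\cite{lin} gives up optimality at block edges. The graph neural network (GNN) of Ref.~\cite{zhang} imitates $\sigma_{\rm H}$ and has a mean longest move of $1.93$, against $1.82$ for $\sigma_{\rm H}$. The best result we know of is due to Zhou, Liang, and Song~\cite{zhou}. Their convolutional network (CNN) keeps at most five candidate atoms per target, and a decoder finds the smallest feasible cutoff among these. The plan is tested for a clearance of $0.7$, with fallbacks if it fails. At $90\%$ filling, they report longest moves $8$--$10\%$ below $R(\sigma_{\rm H})$, computed in $2.5$~ms. None of these methods is guaranteed to reach $R_*$. Our first result identifies this optimum.

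\begin{theorem}\label{th:law}
Let $\beta=\ln[1/(1-p)]$ and $\kappa=(\pi\beta)^{-1/2}$.

(a) $R_*/\sqrt{\ln N}\to\kappa$ in probability.

(b) There is $\gamma=\gamma(p,\rho)>0$ such that w.h.p.\ every Hungarian assignment has $R(\sigma_{\rm H})\ge(1+\gamma)R_*$. One can take $\gamma\to\infty$ as $\rho\uparrow p$.
\end{theorem}

The proof is in Appendices~\ref{app:law} and~\ref{app:hung}. The length $\kappa\ell$ is the radius of the largest empty disk. Part (a) thus says that, to leading order, no extended shortage of atoms is worse than a single hole, however small the fixed surplus. Similar behavior is known for the connectivity of random points~\cite{penrose}. Matching without a surplus is different and has the scale $(\ln N)^{3/4}$~\cite{leighton}. Part (b) shows that a planner that reproduces $\sigma_{\rm H}$ perfectly still wastes a fixed fraction of its frames.

\textit{Collision Avoidance.} Minimizing squared distances keeps atoms apart, because two paths that approach too closely can exchange their targets at lower cost~\cite{turpin}. A cap on the move length may forbid this exchange. MacAlpine, Price, and Stone~\cite{scram} proposed minimizing squared distances under the optimal cap and showed that point robots of equal speed then never coincide. For tweezers we need a finite clearance under synchronous motion, and we need it for approximate minimizers as well.

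Consider an assignment of some or all targets with moves at most $R\le\infty$. We call it \emph{$\eta$-stable with cap $R$} if there are prices $\lambda(x)\ge0$, zero on unused atoms, such that
\begin{align}
U(y)&:=|\sigma(y)-y|^2+\lambda(\sigma(y))\nonumber\\
&\le|x-y|^2+\lambda(x)+\eta\,|x-\sigma(y)|\label{eq:stable}
\end{align}
for every assigned target $y$ and every atom $x$ with $|x-y|\le R$. By linear programming duality~\cite{burkard}, a minimizer of any cost $\sum_y c(y,\sigma(y))$ has nonnegative prices, zero on unused atoms, for which $\sigma(y)$ minimizes $c(y,x)+\lambda(x)$ over the allowed $x$. In particular, $\sigma_{\rm H}$ is $0$-stable with cap $\infty$. Define
\begin{align*}
d_0&=\frac{a}{\sqrt{1+a^2}},& R_1&=\sqrt{\frac{a^2+2a+2}{2}},\\
d_1&=\frac{a}{\sqrt{2a^2+2a+1}},& R_2&=\frac{\sqrt5\,a}{2d_1}.
\end{align*}

\begin{theorem}\label{th:clear}
Let atoms and targets lie on aligned square lattices of spacings $1$ and $a\ge1$. If $\sigma$ is $\eta$-stable with cap $R$ and $\eta\le1/3$, then $d(\sigma)\ge d_{\rm g}(R)$, where
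\begin{equation}
d_{\rm g}(R)=\begin{cases}
d_0,&R\le R_1\text{ or }R=\infty,\\
d_1,&R_1<R\le R_2,\\
a/\sqrt{2(1+a)R},&R_2<R<\infty.
\end{cases}\label{eq:clear}
\end{equation}
\end{theorem}

\begin{proof}
For two moves $x_1\to y_1$ and $x_2\to y_2$, put $u=x_2-x_1$ and $w=y_2-y_1$. Their closest approach $d$ is the distance from the origin to the segment $[u,w]$. We have $|u|\ge1$ and $|w|\ge a$, and both $u\cdot w$ and $u\times w$ are integer multiples of $a$.

If $u\cdot w\ge0$, then $d^2\ge\min_s[(1-s)^2+s^2a^2]=d_0^2$. Assume from now on that $u\cdot w<0$, so that $d=|u\times w|/|u-w|$.

Suppose that exchanging the targets respects the cap. Adding the two corresponding inequalities~\eqref{eq:stable} gives $-\eta|u|\le u\cdot w\le-a$, so $|u|\ge3a$. With the first axis along $u$, we have $|w_1|\le1/3$ and $w_2^2\ge8a^2/9$. Hence
\[
\frac1{d^2}=\frac{(1+|w_1|/|u|)^2}{w_2^2}+\frac1{|u|^2}\le\frac{3}{2a^2}\le\frac1{d_0^2}.
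\]

Suppose instead that the exchange violates the cap. The vectors $x_i-y_i$ can be written as $v\mp(u-w)/2$, and the exchanged ones as $v\pm(u+w)/2$. Replacing $v$ by $-v$ if necessary,
\[
|v+(u+w)/2|>R\ge|v\pm(u-w)/2|.
\]
Squaring shows that $2v\cdot u$ and $2v\cdot w$ both exceed $|u\cdot w|$. The same then holds at every point of the segment, so $d>0$ and $|v|>|u\cdot w|/(2d)$. Therefore
\begin{equation}
R^2\ge|v|^2+\frac{|u-w|^2}4>\frac{|u|^2|w|^2}{4d^2}.\label{eq:circ}
\end{equation}
Since $d>0$, we have $|u\times w|\ge a$, which gives $d\ge a/(|u|+|w|)\ge a^2/[(1+a)|u||w|]$. Multiplying by $d>|u||w|/(2R)$ proves the last line of Eq.~\eqref{eq:clear}.

For the other lines, note that $|u|^2|w|^2/a^2$ is a sum of two nonzero squares, so it equals $2$ or is at least $5$. If it equals $2$, then $d=a/|u-w|$, where $|u-w|^2$ is $a^2+2a+2$ or $2a^2+2a+1$. Thus $d\ge d_1$, and Eq.~\eqref{eq:circ} forces $R>R_1$. Otherwise $d>\sqrt5\,a/(2R)$. This is at least $d_1$ for $R\le R_2$. It is at least $d_0$ for $R\le R_1$, because $5(1+a^2)-4R_1^2=(3a-1)(a-1)\ge0$.
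\end{proof}

For $a=127/101$, the clearance is at least $0.78$ up to $R=1.74$ and at least $0.48$ up to $R=2.88$. The first statement also holds for the spacing $a=1.25$ of Ref.~\cite{zhou}. Whenever $R_*\le1.74$, the exact optimum therefore has the same clearance guarantee as $\sigma_{\rm H}$. The bound also holds for an auction~\cite{bertsekas} on squared distances, run on all pairs within the cap with any bid increment below $a$. In that case an allowed exchange gives $u\cdot w>-a$, and hence $u\cdot w\ge0$.

\textit{Four-Pass Planner.} Exact bottleneck assignments can be found in $O(N^{3/2}\log N)$ sequential time~\cite{efrat}, and general flow algorithms are almost linear~\cite{chen}. To obtain a short parallel time, we return to the block method of Ref.~\cite{lin} and let each block revise its neighbors. Each revision pays a toll that rises from pass to pass, which stops revisions from spreading far. A rising threshold plays a similar role in distributed algorithms for local optimization~\cite{balliu}.

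Fix a tolerance $\varepsilon\in(0,1/3]$ and a length $B$. Tile the plane by $B\times B$ blocks, with $[0,B)^2$ among them. Color them $1,\dots,4$ by the parities of their row and column, giving $[0,B)^2$ color $1$. The \emph{window} of a block is the concentric $2B\times2B$ square, so the windows of each color tile the plane. The planner has three steps.

(1) For every $2\times2$ group of blocks, minimize the longest move for its targets alone, using the atoms within distance $B$ of the group. Let $\hat R$ be the largest value found.

(2) For $j=1,\dots,4$, extend the current assignment $\sigma_{j-1}$ to an assignment $\sigma_j$, treating all windows of color $j$ in parallel. A window handles the atoms in it, the new targets of its block, and the old targets whose current atom lies in it. Under the cap $\hat R$, it minimizes the sum of
\begin{equation}
c_j(y,x)=|x-y|^2+\eta_j|x-\sigma_{j-1}(y)|,\label{eq:cost}
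\end{equation}
where $\eta_j=(j-1)\varepsilon/3$. The second term is omitted for new targets.

(3) If $\hat R>B$, a subproblem is infeasible, or $d(\sigma_4)<d_{\rm g}(\hat R)$, double $B$ and restart. Otherwise return $\sigma=\sigma_4$.

\begin{theorem}\label{th:plan}
(a) On every instance with at least $N$ atoms, the planner stops, with $R(\sigma)=R_*$ and $d(\sigma)\ge d_{\rm g}(R_*)$.

(b) There is $C=C(p,\rho)$ such that, for fixed $\varepsilon$ and $B=\lceil C\varepsilon^{-1}\ln N\rceil$, w.h.p.\ no restart occurs and
\[
\rms(\sigma)\le\rms(\sigma_{\rm H})+\varepsilon+o(1).
\]
The planner then uses $O(\varepsilon^{-4}N\ln^4N)$ arithmetic operations and $O(\varepsilon^{-6}\ln^6N)$ parallel time.
\end{theorem}

\begin{proof}[Proof of (a)]
A value in step (1) that is at most $B$ cannot be improved by more distant atoms. It is thus the optimum for a subset of the targets and is at most $R_*$. Any output therefore has $R_*\le R(\sigma)\le\hat R\le R_*$, and its clearance has been checked.

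Once $B\ge2L$, a single block contains $Q$. Step (1) then gives $R_*$, and the first pass finds a minimizer of the squared distance under this cap. The later passes keep it, since any change pays a positive toll. It is $0$-stable, so it passes step (3) by Theorem~\ref{th:clear}.
\end{proof}

Part (b) is proved in Appendix~\ref{app:plan}. The main point is that the independent window problems of each pass together solve the \emph{global} problem with cost~\eqref{eq:cost} exactly. Block edges therefore cause no error beyond the toll.

\begin{table}[t]
\caption{\textbf{Comparison of path planners.} The GNN and CNN entries are measurements reported by their authors, on different benchmarks. The other entries are proven, asymptotically for $\gamma$ and for the polylogarithmic time.}
\label{tab}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{llll}
Planner&Longest move&Clearance&Time\\
\hline
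Hungarian&$\ge(1+\gamma)R_*$&$d_0$&$O(N^3)$\\
GNN~\cite{zhang}&$1.06\,R(\sigma_{\rm H})$&not stated&$5$ ms\\
CNN~\cite{zhou}&$0.90$--$0.92\,R(\sigma_{\rm H})$&$0.7$, tested&$2.5$ ms\\
This work&$R_*$&$d_{\rm g}(R_*)$&polylog $N$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Assembly Time.} Suppose a tweezer may move a distance $\Delta$ per frame. Every protocol that uses only the loaded atoms needs at least $\lceil R_*/\Delta\rceil$ frames, whatever the shape of its paths. Our planner uses exactly this number, so it never needs more frames than the other planners in Table~\ref{tab}. By Theorem~\ref{th:law}, the number grows as $\kappa\sqrt{\ln N}/\Delta$, and strictly constant-time assembly is impossible.

For $R_*>R_1$, the guarantee~\eqref{eq:clear} weakens, eventually as $(\ln N)^{-1/4}$. One might then expect a fixed clearance to cost a constant factor in time, which is the usual overhead in coordinated motion planning~\cite{demaine}. It does not, if the paths may bend.

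\begin{theorem}\label{th:bent}
For every $\xi>0$, w.h.p.\ all targets can be filled in time $(\kappa+\xi)\sqrt{\ln N}$ by a piecewise straight motion with speeds at most $1$ and clearance at least $1/\sqrt2$.
\end{theorem}

The proof is in Appendix~\ref{app:bent}. Together with Theorem~\ref{th:law}(a), it fixes the optimal transport time to leading order, including under the clearance requirement $0.7$ of Ref.~\cite{zhou}.

These results have limits. We have not implemented the planner and do not claim a shorter wall-clock time than the networks. We have not evaluated $C$, and at $N\approx10^4$ one window may cover the array. The planner then computes the capped assignment of Ref.~\cite{scram}, and the gain lies in the guarantees of Theorems~\ref{th:clear} and~\ref{th:plan}(a), which hold at every size. Theorem~\ref{th:bent} is an asymptotic construction with no claim on computing time.

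\textit{Conclusion.} We have given a planner that assembles a defect-free array in the smallest possible number of frames, with a proven clearance and no training. For random loading, it nearly preserves the Hungarian root-mean-square move and has polylogarithmic parallel time. The optimal transport time is set by the largest hole in the loaded array, a limit that the Hungarian assignment does not reach. Whether straight paths can reach it with a size-independent clearance remains open.

\appendix

\section{Two local estimates}\label{app:local}

Constants may depend on $p$ and $\rho$. Fix $\delta>0$ with $(1+\delta)\rho<p$. Divide $Q$ into equal \emph{boxes} of side $b\to\infty$, where a prescribed $b$ is adjusted by a factor $1+o(1)$ to fit. Let $t=(\rho+o(1))b^2$ be the largest number of targets in a box. A box is \emph{good} if it holds at least $(1+\delta)t$ atoms. By the Chernoff bound, boxes are bad independently with probability at most $e^{-cb^2}$, for some $c>0$.

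Call a set of targets \emph{linked} if it is connected when targets within distance $4\kappa\ell$ are joined.

\begin{lemma}\label{lem:exp}
Let $b=\theta\ell$ with $0<\theta\le\kappa/4$ fixed. There is $n_0=n_0(\theta)$ such that, w.h.p., whenever a linked set $S$ meets at least $n_0$ boxes, these boxes hold at least $(1+\delta/2)|S|$ atoms.
\end{lemma}

\begin{proof}
The $n$ boxes met by $S$ are connected in a graph of bounded degree, so there are at most $NC_\theta^n$ choices for them. The probability that a fraction $\delta/(2+2\delta)$ or more of them are bad is at most $2^nN^{-c_\theta n}$, with $c_\theta>0$. The union bound over $n\ge n_0>1/c_\theta$ tends to zero. With fewer bad boxes, there are at least $(1+\delta/2)nt\ge(1+\delta/2)|S|$ atoms.
\end{proof}

By Hall's theorem, $R_*>R$ if and only if some set $S$ of targets has fewer than $|S|$ atoms within distance $R$. We call an inclusion-minimal such set an \emph{obstruction}. For $\kappa\ell/2\le R\le2\kappa\ell$, an obstruction is linked, and all atoms in its boxes are within distance $R$ of it. By Lemma~\ref{lem:exp}, w.h.p.\ every such obstruction meets fewer than $n_0$ boxes and has diameter $O(\ell)$.

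\begin{lemma}\label{lem:price}
Let $\sigma$ be $\eta$-stable with $\eta\le1/3$ and cap $R\ge\sqrt2\,b$. Suppose its moves are at most $\Lambda$, where $\Lambda\ge b$. Let $k=O(\ln(2\Lambda/b))$ be the least positive integer with $(1+\delta)^k>(8k\Lambda/b)^2$. If all boxes within distance $3k\Lambda$ of an assigned target $y_0$ are good, then $U(y_0)\le k(2b^2+\Lambda)$.
\end{lemma}

\begin{proof}
Put $S_0=\{y_0\}$, and let $S_{i+1}$ be the targets assigned to atoms in the boxes met by $S_i$. Then $S_i$ lies within $3i\Lambda$ of $y_0$. If all these atoms are used for every $i<k$, the number of boxes met grows by a factor of at least $1+\delta$ at each step. But at most $(8k\Lambda/b)^2$ boxes lie within $3k\Lambda$ of $y_0$, a contradiction.

Hence there is a sequence $y_0,x_1,y_1,\dots,x_i$ with $i\le k$, in which $x_{r+1}$ is in the box of $y_r$, $x_r=\sigma(y_r)$ for $0<r<i$, and $x_i$ is unused. Equation~\eqref{eq:stable} gives $U(y_r)\le2b^2+\Lambda+\lambda(x_{r+1})$. Iterate, using $\lambda(x_r)\le U(y_r)$ and $\lambda(x_i)=0$.
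\end{proof}

If $b$ is a large enough multiple of $\ell$, w.h.p.\ all boxes are good. Apply Lemma~\ref{lem:price} to $\sigma_{\rm H}$ with $\Lambda=\max\{b,R(\sigma_{\rm H})\}$. It gives $R(\sigma_{\rm H})^2\le k(2b^2+\Lambda)$, where $k$ is only logarithmic in $\Lambda/b$. Thus, w.h.p.,
\begin{equation}
R(\sigma_{\rm H})=O(\ell).\label{eq:apriori}
\end{equation}

\section{Proof of Theorem~\ref{th:law}(a)}\label{app:law}

Fix $0<\xi<1/2$. There are of order $N/\ell^2$ disjoint disks of radius $(1-\xi)\kappa\ell$ centered on targets. Each is empty with probability at least $N^{-(1-\xi)^2-o(1)}$, so w.h.p.\ one is empty. This proves the lower bound.

For the upper bound, let $H(f)=f\ln\frac fp+(1-f)\ln\frac{1-f}{1-p}$. We first show that
\begin{equation}
H(ps)\ge\beta(1-\sqrt s)^2,\qquad0\le s\le1.\label{eq:ent}
\end{equation}
Expanding in $p$ gives $H(ps)=\sum_{k\ge1}h_kp^k/k$, with
\begin{align*}
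h_1&=s\ln s-s+1\ge(1-\sqrt s)^2,\\
h_k&=1-s-\frac{s(1-s^{k-1})}{k-1}\ge(1-s)^2\quad(k\ge2).
\end{align*}
Here we used $\ln\sqrt s\ge1-1/\sqrt s$ and $1-s^{k-1}\le(k-1)(1-s)$. Since $\beta=\sum_kp^k/k$, Eq.~\eqref{eq:ent} follows.

Put $R=(1+2\xi)\kappa\ell$ and $r=(1+\xi)\kappa\ell$. Choose $\theta$ so small that $r+\sqrt2\,b+1\le R$ for large $N$. If $R_*>R$, there is an obstruction $S$, which we may assume meets fewer than $n_0$ boxes. Let $A$ be their union, and let $A^+$ be the set of points of $Q$ within distance $r$ of $A$.

The $n\ge|A^+|$ unit cells that meet $A^+$ have their centers within $R$ of $S$. They therefore hold fewer than $|S|\le p|A|$ atoms, where $|A|$ denotes area. For a fixed $A$, the Chernoff bound and Eq.~\eqref{eq:ent} bound the probability of this by
\begin{equation}
e^{-nH(p|A|/n)}\le\exp\!\big[-\beta(\sqrt{|A^+|}-\sqrt{|A|})^2\big].\label{eq:chern}
\end{equation}

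Suppose $i\in\{0,1,2\}$ sides of $Q$ are within distance $r$ of $A$. Reflecting $A$ in these sides multiplies both areas by $2^i$. The Brunn--Minkowski inequality for the reflected set then gives
\[
\sqrt{|A^+|}\ge\sqrt{|A|}+r\sqrt{\pi/2^i}.
\]
So Eq.~\eqref{eq:chern} is at most $N^{-(1+\xi)^2/2^i}$. The numbers of possible sets $A$ for $i=0,1,2$ are $O(N)$, $O(\sqrt N)$, and $O(1)$. In each case the union bound tends to zero. \qed

\section{Proof of Theorem~\ref{th:law}(b)}\label{app:hung}

We show that a suitable rare density profile occurs somewhere in the array and forces a long Hungarian move. For convex $\psi$, let $M\psi(E)=|\partial\psi(E)|$ be its Monge--Amp\`ere measure. We use the comparison principle~\cite{gutierrez}: if two convex functions on $\mathbb R^2$ agree on the boundary of a bounded open set $O$, and $M\psi_1\ge M\psi_2$ in $O$, then $\psi_1\le\psi_2$ in $O$.

\begin{lemma}\label{lem:profile}
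Let $\psi\ge|x|^2/2$ be convex and $C^1$, with $\Omega=\{\psi>|x|^2/2\}$ bounded. Suppose $\rho M\psi$ has a density $f\le1$ on $\Omega$, and put $f=p$ elsewhere. Let $I=\int H(f)\,dx>0$ and $m=\max|\nabla\psi(x)-x|$. Then w.h.p.\ $R(\sigma_{\rm H})\ge(m/\sqrt I-o(1))\ell$.
\end{lemma}

\begin{proof}
Replacing $\psi(x)$ by $z^2\psi(x/z)$ multiplies $m$ and $\sqrt I$ by $z$. It therefore suffices to assume $I<1$ and to exclude $R(\sigma_{\rm H})\le m'\ell$ for each $m'<m$.

\emph{The profile occurs.} Measure lengths in units of $\ell$, measure prices in units of $\ell^2$, and give each atom mass $\ell^{-2}$. Divide any fixed large square into small squares. In each, prescribe the fraction of occupied sites to be the mean of $f$, up to rounding. By Stirling's formula and the convexity of $H$, this event has probability at least $N^{-I-o(1)}$. There are of order $N/\ell^2$ disjoint positions for the large square in the central quarter of $Q$, so w.h.p.\ the event occurs at one of them.

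If the claim failed, a diagonal argument would thus give a sequence of recentered configurations with two properties. Their atom measures converge vaguely to $f\,dx$ on $\mathbb R^2$, and their Hungarian moves are at most $m'$.

\emph{The limit.} With the Hungarian prices, define
\[
\phi_N(y)=\max_{x\in X}\big[x\cdot y-\tfrac12(|x|^2+\lambda(x))\big].
\]
This function is convex and at most $|y|^2/2$, with equality at unused atoms. At each target, $\sigma_{\rm H}(y)$ is a subgradient within distance $m'$ of $y$. The targets become dense, so monotonicity of subgradients makes the $\phi_N$ locally uniformly Lipschitz. Since $p>\rho$ and moves are bounded, a fixed large disk contains an unused atom. A subsequence therefore converges locally uniformly to a convex function $\phi\le|y|^2/2$.

Subgradients converge wherever $\phi$ is differentiable. Hence $|\nabla\phi(y)-y|\le m'$ almost everywhere, and the used atoms converge to the image $\nu\le f\,dx$ of $\rho\,dy$ under $\nabla\phi$. Every point in the support of $f\,dx-\nu$ is a limit of unused atoms, so $\phi(x)=|x|^2/2$ there.

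Let $\tilde\psi$ be the Legendre transform of $\phi$. Then $\rho M\tilde\psi=\nu$ and
\[
|x|^2/2\le\tilde\psi(x)\le|x|^2/2+O(1+|x|).
\]
Where $\phi$ touches $|x|^2/2$, its only subgradient is $x$, so $\tilde\psi(x)=|x|^2/2$ as well. It follows that $\rho M\tilde\psi\le f\,dx$, with equality on $\{\tilde\psi>|x|^2/2\}$.

\emph{Uniqueness.} The set $\{\psi>\tilde\psi\}$ lies in $\Omega$, where $M\psi\ge M\tilde\psi$. By comparison it is empty. For the reverse inequality, let $\Omega$ lie in a disk of radius $r_2$ about the origin, and put
\[
\psi_\zeta=\psi+\zeta(|x|-r_2)_+^2,\qquad\zeta>0.
\]
Outside $\Omega$, the density of $M\psi_\zeta$ is at most $(1+2\zeta)^2$, which is below $p/\rho$ for small $\zeta$. The set $\{\tilde\psi>\psi_\zeta\}$ is bounded, and on it $\rho M\tilde\psi=f\,dx\ge\rho M\psi_\zeta$. It is therefore empty too. Letting $\zeta\to0$ gives $\tilde\psi=\psi$.

Thus $y=\nabla\psi(x)$ implies $x\in\partial\phi(y)$ and so $|x-y|\le m'$. This contradicts $m'<m$.
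\end{proof}

It remains to choose $\psi$. Put $r_1=\sqrt{p/(p-\rho)}$. Let $\psi_0$ be radial and equal to $r^2/2$ for $r\ge r_1$, with
\[
\psi_0'(r)=\sqrt{(p/\rho)(r^2-1)_+},\qquad r\le r_1.
\]
Since $\psi_0'(r)<r$ for $0<r<r_1$, the set $\Omega$ is the open disk of radius $r_1$. The profile is $f=0$ on the unit disk and $f=p$ outside it. So $I=\pi\beta$, which is the cost of a single hole.

Now take $\psi=\psi_0+\alpha x_1h(|x|)$. Here $h$ is smooth, equals $1$ for $r\le r'$, and vanishes for $r\ge r''$, with $1<r'<r''<r_1$. The Hessian changes only on the annulus $r'\le r\le r''$, where that of $\psi_0$ is smooth and positive definite. For small $\alpha>0$, Lemma~\ref{lem:profile} therefore applies with the same $\Omega$, and $f$ changes by $O(\alpha)$ on that annulus only. Since $H(p)=H'(p)=0$, we have $I=\pi\beta+O(\alpha^2)$. At $x=(-1,0)$, however, $|\nabla\psi-x|=1+\alpha$. Hence $m/\sqrt I>\kappa$ for small $\alpha$, and part (a) gives $\gamma>0$.

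For the divergence, take $\psi=|x|^2/2+\alpha\chi$, with $\chi\ge0$ smooth and supported in the unit disk. On $\Omega$ we have $f=\rho\det(1+\alpha D^2\chi)$. Letting $\rho\uparrow p$ and then $\alpha\to0$ gives
\[
\frac{m^2}{I}\to\frac{2(1-p)}{p}\,\frac{\max|\nabla\chi|^2}{\int(\nabla^2\chi)^2\,dx}.
\]
In two dimensions, the Sobolev space $W^{2,2}$ embeds in $C^0$ but not in $C^1$. There are thus smooth functions, supported in the disk of radius $1/2$, with bounded values and bounded $\int(\nabla^2\chi)^2$ but arbitrarily large gradients. Adding a fixed bump makes them nonnegative. The ratio above is therefore unbounded. \qed

\section{Proof of Theorem~\ref{th:plan}(b)}\label{app:plan}

Take $b=\kappa\ell/4$. We work on the event that Lemma~\ref{lem:exp} and Eq.~\eqref{eq:apriori} hold and that $\kappa\ell/2<R_*\le2\kappa\ell$. We also assume that no disk of radius $\ell^2$ centered in $Q$ meets more than $n_1$ bad boxes. The probability that this fails is at most $N[O(\ell^2)e^{-cb^2}]^{n_1+1}$, which tends to zero for a large constant $n_1$.

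\emph{Step (1) finds $R_*$.} Every radius slightly below $R_*$ has an obstruction of diameter $O(\ell)<B$. This obstruction lies in one $2\times2$ group of blocks, so $\hat R\ge R_*$. Since $R_*\le B$, no group has a value above $R_*$.

\emph{Each pass is globally optimal.} We show by induction that $\sigma_j$ is $\eta_j$-stable with cap $R_*$. Let $\sigma'$ minimize the total cost~\eqref{eq:cost} for all targets of colors up to $j$, with this cap and no window constraints. Let $\lambda'$ be its prices. By the triangle inequality, any such minimizer is $\eta_j$-stable. It suffices to show that $\sigma'$ assigns each target an atom in the window that handles it. The union of the window optima is then a global minimizer too.

For new targets this holds because $R_*<B/2$, which settles $j=1$. For $j\ge2$, draw an arrow $x\to x'$ for each old target $y$ with $x=\sigma_{j-1}(y)\ne x'=\sigma'(y)$. Optimality of $\sigma'$ and stability of $\sigma_{j-1}$, with prices $\lambda$, give
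\begin{align*}
|x'-y|^2+\lambda'(x')+\eta_j|x-x'|&\le|x-y|^2+\lambda'(x),\\
|x-y|^2+\lambda(x)-\eta_{j-1}|x-x'|&\le|x'-y|^2+\lambda(x').
\end{align*}
Adding them yields
\begin{equation}
\tfrac\varepsilon3|x-x'|\le(\lambda'-\lambda)(x)-(\lambda'-\lambda)(x').\label{eq:drop}
\end{equation}
So the arrows form no cycles and split into disjoint chains $x_1\to\dots\to x_n$. The last atom of a chain is unused by $\sigma_{j-1}$, so $\lambda(x_n)=0$. Summing Eq.~\eqref{eq:drop} shows that the length of the chain after $x_i$ is at most $3\lambda'(x_i)/\varepsilon$. In particular $\lambda'(x_1)>0$, so $\sigma'$ uses $x_1$. No arrow ends at $x_1$, so it is used by a new target $y_0$.

Apply Lemma~\ref{lem:price} to $\sigma'$ with $\Lambda=R_*$, for which $k=O(1)$. It gives constants $C_1,C_2$ such that $\lambda'(x)\le C_1\ell^2$ whenever no bad box is within $C_2\ell$ of $x$. Each arrow has length at most $4\kappa\ell$. Choose a constant $C_3$ much larger than $C_2+\kappa$. For $i=0,\dots,n_1$, consider the first atom of the chain at distance at least $iC_3\ell$ from $x_1$.

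If one of these atoms does not exist, the chain has diameter $O(\ell)$. Otherwise, no box is within $C_2\ell$ of two of them, so one of them has no bad box within that distance. The chain stays within $O(\ell)$ of $x_1$ up to this atom and has length at most $3C_1\ell^2/\varepsilon$ after it. In both cases the chain lies within $O(\ell^2/\varepsilon)$ of $y_0$. For large $C$ this is less than $B/2$, so the chain lies in the window of $y_0$.

This completes the induction. Hence $\sigma_4$ is $\varepsilon$-stable and passes step (3) by Theorem~\ref{th:clear}.

\emph{Root-mean-square move.} Let $\tilde\sigma$ be any assignment with cap $R_*$. Sum Eq.~\eqref{eq:stable} over $y$ with $x=\tilde\sigma(y)$. The prices drop out because $\sigma$ uses every atom of positive price. The triangle and Cauchy--Schwarz inequalities then give
\[
\rms(\sigma)^2-\rms(\tilde\sigma)^2\le\varepsilon[\rms(\sigma)+\rms(\tilde\sigma)].
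\]
Thus $\rms(\sigma)\le\rms(\tilde\sigma)+\varepsilon$. It remains to find $\tilde\sigma$ with $\rms(\tilde\sigma)^2\le\rms(\sigma_{\rm H})^2+o(1)$.

Apply Lemma~\ref{lem:price} to $\sigma_{\rm H}$ with smaller boxes, of side $\sqrt\ell$, and with $\Lambda=O(\ell)$ from Eq.~\eqref{eq:apriori}. A move has squared length $O(\ell\ln\ell)<R_*^2$ unless a bad small box lies within $O(\ell\ln\ell)$ of its target. By Markov's inequality, w.h.p.\ at most $Ne^{-c\ell/2}$ moves exceed $R_*$. Delete these moves, and reassign their targets one at a time along shortest augmenting paths under the cap.

To bound such a path, let $S_i$ be the targets reached from the unassigned one in at most $i$ alternating steps. This set is linked. As long as no unused atom is within $R_*$ of it, Hall's condition gives $|S_{i+1}|\ge|S_i|+1$. Once $|S_i|\ge n_0t$, where $n_0t=O(\ell^2)$, Lemma~\ref{lem:exp} gives $|S_{i+1}|\ge(1+\delta/2)|S_i|$. Since $|S_i|\le N$, the path has $O(\ell^2)$ steps and adds $O(\ell^4)$ to the sum of squares. The total increase is $o(N)$, as required.

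\emph{Cost.} There are $O(N/B^2)$ subproblems, each with $O(B^2)$ points. Both bottleneck and minimum-cost assignments take cubic time~\cite{burkard}, which is $O(B^6)$ on one processor per subproblem. Taking the maximum in step (1) and checking nearby pairs in step (3) cost less. \qed

\section{Proof of Theorem~\ref{th:bent}}\label{app:bent}

We use the displacement convexity theorem~\cite{mccann,ags}. For $1<q<\infty$ and $k>1$, the integral $\int\mu_s^k$ is convex in $s$ along the straight-line interpolation of an optimal plan for the cost $|x-y|^q$ between two densities. Letting $k\to\infty$ shows that a common upper bound on $\mu_0$ and $\mu_1$ also bounds $\mu_s$. The limit $q\to\infty$ below follows Ref.~\cite{champion}, and Eq.~\eqref{eq:cross} is a form of Mather's shortening lemma~\cite{villani}.

\begin{lemma}\label{lem:interp}
Suppose compactly supported densities $\mu_0,\mu_1\le\bar\mu$ can be coupled by moves of length at most $R$. Then they have such a coupling $\Gamma$ whose interpolants satisfy $\mu_s\le\bar\mu$, and in which any two paths $z_i(s)=x_i+sv_i$ of the support obey
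\begin{equation}
s(1-s)|v_1-v_2|^2\le2R\,|z_1(s)-z_2(s)|.\label{eq:cross}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a weak limit of optimal plans as $q\to\infty$. The density bound passes to the limit. So does the length bound, since the normalized $L^q$ norm of the moves is at most $R$. Exchanging two targets cannot lower the $q$-cost, so in the limit it cannot lower $V=\max_i|v_i|$.

The exchanged moves are $sv_1+(1-s)v_2+z_2-z_1$ and the same expression with indices swapped. Hence
\[
V\le\sqrt{V^2-s(1-s)|v_1-v_2|^2}+|z_1-z_2|.
\]
Using $\sqrt{V^2-z}\le V-z/(2V)$ gives Eq.~\eqref{eq:cross}, the case $V=0$ being trivial.
\end{proof}

\begin{lemma}\label{lem:short}
If two finite sets of unit-lattice sites are matched by moves of length at most $D$, one can be moved to the other in time $\sqrt2\lceil D\rceil$, with speeds at most $1$ and clearance at least $1/\sqrt2$.
\end{lemma}

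\begin{proof}
Spread each atom over its cell and apply Lemma~\ref{lem:interp} with $\bar\mu=1$. Sample the paths at times $i/\lceil D\rceil$. This gives a fractional flow through layers of cells of capacity one, in which each step stays in its cell or goes to one of the eight neighbors. By the integrality of maximum flows, there is a sequence of lattice configurations joined by moves of length at most $\sqrt2$. Rematch each step to minimize the squared distance under the cap $\sqrt2$. For $a=1$ we have $R_1=\sqrt{5/2}>\sqrt2$, so Theorem~\ref{th:clear} gives the clearance.
\end{proof}

To prove the theorem, fix $\rho'\in(\rho,p)$. Take an assignment with optimal longest move for a finer target lattice, with $T'=\lfloor L\sqrt{\rho'}\rfloor$ sites per side. Let $\mu_0$ have density $\bar\mu=(T/T')^2$ on the cells of the atoms it uses, and let $\mu_1=a^{-2}$ on $Q$. Both have mass $N$ and density at most $\bar\mu$, and $\bar\mu\to\rho/\rho'<1$. By Theorem~\ref{th:law}(a), w.h.p.\ they can be coupled by moves of length at most $R=(\kappa+\xi/2)\ell$. Let $\Gamma$ be given by Lemma~\ref{lem:interp}.

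Choose a constant integer $g\ge5$ with $(g-4)^2\ge\lceil\bar\mu g^2\rceil$ for large $N$. Group the unit cells into $g\times g$ tiles. The central $(g-4)\times(g-4)$ sites of a tile form its \emph{core}. Put $s_0=R^{-1/3}$, and divide $[s_0,1-s_0]$ at times $s_0,\dots,s_K$ into $K=O(R^{2/3})$ equal steps of length $h\le\sqrt{s_0/(6gR)}$.

The plan $\Gamma$ defines a flow of value $N$ from the atoms, through the tiles at these times, to the targets. Here atoms and targets stand for their cells. Each atom and each target carries at most $1$, and each tile carries at most $\bar\mu g^2$. There is therefore an integral flow of value $N$ on the same edges whose load on each tile fits in the core. Let $X_i$ be a configuration with these loads in the cores at time $s_i$.

To pass from $X_i$ to $X_{i+1}$, choose for each occupied tile one path of $\Gamma$ that lies in it at time $s_i$, with velocity $v$. Translate the core rigidly by $hv$, rounded to the lattice, in time $hR+1$. Consider two tiles whose indices differ by $j$ in the maximum norm. By Eq.~\eqref{eq:cross} and $s_i(1-s_i)\ge s_0/2$, paths in these tiles have $h|v_1-v_2|\le\sqrt{j+1}$. The rounded translations thus differ by at most $\sqrt{j+1}+1$ in each coordinate. For $j\ge1$, the two cores start at least $(j-1)g+5$ apart in one coordinate, so they stay at least $1$ apart.

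The same estimate with $j=0$ shows that each atom ends within $O(1)$ of the next tile on its route in the integral flow. Lemma~\ref{lem:short} then reaches $X_{i+1}$ in time $O(1)$.

Lemma~\ref{lem:short} also takes the selected atoms to $X_0$ in time $O(s_0R)$. In the same time, it takes $X_K$ to the centers of the unit cells containing the targets, which are distinct because $a>1$. One last straight move, of duration less than $1$, reaches the targets. It preserves the order in each coordinate, so $u\cdot w\ge0$ and its clearance is at least $d_0\ge1/\sqrt2$. The total time is
\[
R+O(K)+O(s_0R)=R+O(R^{2/3})\le(\kappa+\xi)\ell
\]
for large $N$. \qed

\end{document}
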